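# A short proof that Jones's Wysiwyg representations are irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones proved that the Wysiwyg representation of Thompson's group $F$ generated by the cup vacuum of a unitary trivalent category is irreducible. We deduce this from one four-line computation. For each finite level of the Hilbert space, we write down a pair of trees whose compression to that level is exactly the projection onto the vacuum. The proof never multiplies two elements of $F$.

## 1. The theorem and its earlier proofs

Let $\mathcal C$ be the unitary quantum $SO(3)$ trivalent category [MPS] with loop parameter
$$d\in\{4\cos^2(\pi/k)-1: k\ge 5\}\cup[3,\infty).$$
(The list in [J2] formally includes $k=4$. There the trivalent vertex is null and cannot be normalised, so no representation is defined.) Jones's construction [J1], recalled in Section 2, gives a unitary representation $\pi$ of $F$ on a Hilbert space $\mathcal H$ with a unit vector $\Psi$, the cup vacuum. Let $\mathcal K$ be the closed linear span of $\pi(F)\Psi$.

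**Theorem** (Jones [J2, Theorem 4.1]). *The representation of $F$ on $\mathcal K$ is irreducible.*

**Earlier proofs.** I know of three arguments. Each computes the weak limit of the powers of the standard generator $A$ of $F$.

1. Jones [J2, §4] computes the product $h^{-1}A^ng$ by the diagram reduction algorithm of Guba–Sapir and Belk. One of the two reduction moves is false in $\mathcal C$. He therefore tracks all possible cancellations, undoes some of them, cuts the resulting diagram into three pieces, and identifies each piece.

2. Jones [J2, Theorem 5.2(i)] also obtains the limit on all of $\mathcal H$. He refines the trees of $A^n$ twice against complete binary trees, redraws the resulting closed diagram, and removes a ladder whose length grows with $n$.

3. Aiello [A] recently proved irreducibility for the other, through-string, vacuum when $d\ge2$. The proof of his Lemma 3, written for $d>2$, adapts to $\Psi$. It uses the dynamics of $A$ to move the refinements of two vectors to opposite sides, and then expresses their coefficients recursively through powers of a transfer operator. That operator is diagonalised using the four-term skein relation. For $\Psi$ this last step can be replaced by a dimension count.

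**What is new.** The theorem is Jones's; the contribution here is the proof. We graft one tree on the first leaf of a given tree and another on its last leaf, and compute the coefficients of this single tree pair exactly. This needs no reduction algorithm, powers of a group element, dynamics on $[0,1]$, transfer operator, or four-term relation. All values of $d$ are treated together.

The strategy of reaching the vacuum projection as a weak limit is Jones's, as is the use of (C2) and (C3) below. Sliding two trees past each other by the interchange law is also a step in [A, Lemma 3]. No lemma of either paper is used.

Section 2 contains only definitions, and Section 3 is the whole proof. Section 4 recovers Jones's accompanying results on inequivalence and on Thompson's group $T$. It also answers his question whether the $F$-span and the $T$-span of $\Psi$ agree.

## 2. Definitions

**The category.** Let $\mathbf 1$ be the tensor unit of $\mathcal C$ and $X$ the generating object. Write $1_n$ for the identity of $X^{\otimes n}$, and put $1=1_1$. The space $\mathcal C_n=\operatorname{Hom}(\mathbf 1,X^{\otimes n})$ is a Hilbert space with inner product
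$$\langle x,y\rangle=y^*x\in\operatorname{End}(\mathbf 1)=\mathbb C.$$
Let $Y:X\to X\otimes X$ be the trivalent vertex, and let $u\in\mathcal C_2$ be the cup divided by $\sqrt d$. We use three defining properties of $\mathcal C$.

- **(C1)** $Y^*Y=1$.
- **(C2)** $\mathcal C_2$ is spanned by the unit vector $u$. Thus $z=uu^*z$ for all $z\in\mathcal C_2$.
- **(C3)** $(1\otimes Y)u=(Y\otimes 1)u$.

Property (C3) is the rotation invariance of the vertex: both sides are $d^{-1/2}$ times the vertex with all three legs pointing up. The proof in Section 3 works in any $C^*$-tensor category with $\operatorname{End}(\mathbf 1)=\mathbb C$ and with $X,Y,u$ satisfying (C1)–(C3).

**Trees.** Trees are finite, rooted, planar and binary, and a forest is an ordered list of trees. We use the following notation.

- $1$ also denotes the one-leaf tree, and $1_n$ the forest of $n$ such trees.
- $f\otimes h$ is the forest $f$ placed to the left of the forest $h$.
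- $ft$ is the tree obtained by grafting the trees of $f$, in order, on the leaves of $t$.
- $l\wedge r$ is the tree with left subtree $l$ and right subtree $r$.

If $f$ has $m$ roots and $n$ leaves, placing $Y$ at each branching gives a morphism $Y_f:X^{\otimes m}\to X^{\otimes n}$, which is an isometry by (C1). By construction,
$$Y_{f\otimes h}=Y_f\otimes Y_h,\qquad Y_{l\wedge r}=(Y_l\otimes Y_r)Y.$$

**The representation** [J1; J2, §§2–3]. For a tree $t$ with $n$ leaves, let $\mathcal H_t=\{[t,x]:x\in\mathcal C_n\}$ be a copy of the Hilbert space $\mathcal C_n$. The space $\mathcal H$ is the completed direct limit of the $\mathcal H_t$ under the identifications
$$[t,x]=[ft,Y_fx].$$
Elements of $F$ are fractions $s/t$ of trees with equally many leaves, where $s/t=fs/ft$; see [CFP]. They act unitarily by
$$\pi(s/t)[t,x]=[s,x].$$
The vacuum is $\Psi=[1\wedge1,u]$. So for any tree $t=l\wedge r$,
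$$\Psi=[t,\psi_t],\qquad\text{where }\ \psi_t=(Y_l\otimes Y_r)u.$$

## 3. The proof

**Lemma.** *For every tree $t$ with at least two leaves there is an element $g_t\in F$, depending only on $t$, such that*
$$\langle\pi(g_t)\xi,\eta\rangle=\langle\xi,\Psi\rangle\langle\Psi,\eta\rangle\qquad\text{for all }\xi,\eta\in\mathcal H_t.\tag{1}$$

*Proof.* Let $t$ have $n+1$ leaves. For any trees $p,q,r$, composing (C3) with $Y_p\otimes Y_q\otimes Y_r$ gives
$$\psi_{p\wedge(q\wedge r)}=\psi_{(p\wedge q)\wedge r}.$$
The move $p\wedge(q\wedge r)\mapsto(p\wedge q)\wedge r$ shrinks the right subtree, so repeating it turns $t$ into a tree $a\wedge 1$. Repeating the inverse move turns $t$ into a tree $1\wedge b$. The trees $a$ and $b$ have $n$ leaves each, and
$$\psi_t=(Y_a\otimes1)u=(1\otimes Y_b)u.\tag{2}$$

Graft $a$ on the first leaf of $t$ to get $t'=(a\otimes1_n)t$. Graft $b$ on the last leaf of $t$ to get $t''=(1_n\otimes b)t$. Both trees have $2n$ leaves, so we may put
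$$g_t=t'/t''.$$
For $\xi=[t,x]$ and $\eta=[t,y]$, the definitions give
$$\pi(g_t)\xi=[t',(1_n\otimes Y_b)x],\qquad \eta=[t',(Y_a\otimes1_n)y].$$
Therefore
$$
\begin{aligned}
\langle\pi(g_t)\xi,\eta\rangle
&=y^*(Y_a^*\otimes1_n)(1_n\otimes Y_b)\,x\\
&=y^*(1\otimes Y_b)(Y_a^*\otimes1)\,x &&\text{(both products are }Y_a^*\otimes Y_b)\\
&=y^*(1\otimes Y_b)\,uu^*\,(Y_a^*\otimes1)\,x &&\text{(by (C2), as }(Y_a^*\otimes1)x\in\mathcal C_2)\\
&=(y^*\psi_t)(\psi_t^*x) &&\text{(by (2)).}
\end{aligned}
$$
This is (1). ∎

*Proof of the Theorem.* Let $t_m$ be the complete binary tree of depth $m\geq1$, and put $g_m=g_{t_m}$. The spaces $\mathcal H_{t_m}$ increase and have dense union, and each $\pi(g_m)$ has norm one. So (1) gives
$$\langle\pi(g_m)\xi,\eta\rangle\longrightarrow\langle\xi,\Psi\rangle\langle\Psi,\eta\rangle\qquad\text{for all }\xi,\eta\in\mathcal H.\tag{3}$$

Let $V\subseteq\mathcal K$ be a closed invariant subspace. Write $\Psi=v+w$ with $v\in V$ and $w\perp V$. By (3),
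$$0=\langle\pi(g_m)v,w\rangle\longrightarrow\|v\|^2\|w\|^2.$$
Hence $\Psi$ lies in $V$ or in $V^\perp$. Both are closed and invariant, so one of them contains $\mathcal K$. Thus $V=\mathcal K$ or $V=0$. ∎

## 4. Consequences

Nothing in this section is needed for the Theorem.

**Corollary 1** (Jones [J2, Corollary 4.2]). *The representations on $\mathcal K$ for different values of $d$ are inequivalent.*

*Proof.* Use primes for a second parameter $d'$, and let $U:\mathcal K\to\mathcal K'$ be a unitary intertwiner. The elements $g_m$ do not depend on $d$, so (3) gives
$$1=\lim_m\langle\pi(g_m)\Psi,\Psi\rangle=\lim_m\langle\pi'(g_m)U\Psi,U\Psi\rangle=|\langle U\Psi,\Psi'\rangle|^2.$$
Thus $U\Psi$ is a unimodular multiple of $\Psi'$, and the two vacua have the same coefficients.

Put $p=(1\wedge1)\wedge1$, $q=1\wedge(1\wedge1)$ and $B=(1\wedge p)/(1\wedge q)$. The triangle relation of $\mathcal C$ [MPS] is
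$$(Y^*\otimes1)(1\otimes Y)Y=\frac{d-2}{d-1}\,Y.$$
Composing with $Y^*$ gives $Y_p^*Y_q=\frac{d-2}{d-1}\cdot 1$, so
$$\langle\pi(B)\Psi,\Psi\rangle=u^*(1\otimes Y_p^*Y_q)u=\frac{d-2}{d-1}.$$
This number determines $d$. ∎

The representation on $\mathcal H$ extends to $T$ [J1]. An element of $T$ is given by two trees $s,t$ with $n\geq2$ leaves and a cyclic shift of the leaves. It acts by $[t,x]\mapsto[s,\rho x]$, where $\rho$ is the corresponding rotation of diagrams in $\mathcal C_n$. Jones observes that $T$ acts irreducibly on the closed span of $\pi(T)\Psi$, and leaves open whether that space is $\mathcal K$ [J2, remark ending §4].

**Corollary 2.** *We have $\pi(T)\Psi=\pi(F)\Psi$. Hence the closed $T$-span of $\Psi$ is $\mathcal K$, and these representations of $T$ are irreducible and pairwise inequivalent.*

*Proof.* Let $g\in T$ be given by $s,t,\rho$ as above, so that $\pi(g)\Psi=[s,\rho\psi_t]$. As a diagram, $\sqrt d\,\psi_t$ is an unrooted planar trivalent tree whose leaves are the $n$ boundary points. The same is true of its rotation $\sqrt d\,\rho\psi_t$. Drawing the edge at the first boundary point as the cup, we obtain $\rho\psi_t=(1\otimes Y_c)u=\psi_{1\wedge c}$ for some rooted tree $c$. Therefore
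$$\pi(g)\Psi=\pi\bigl(s/(1\wedge c)\bigr)\Psi\in\pi(F)\Psi.$$
Irreducibility and inequivalence follow by restricting to $F$. ∎

The symmetry used here is the one behind the $PSL(2,\mathbb Z)$-invariance of the vacuum noted by Osborne and Stiegemann [OS].

**Remark (Jones's limit formula).** The elements $g_t$ turn out to be powers of $A$, although the proof does not use this. For all trees $p,q,r$ we have
$$A=\bigl((p\wedge q)\wedge r\bigr)\big/\bigl(p\wedge(q\wedge r)\bigr).$$
Let the last and first leaves of $t$ have depths $i+1$ and $j+1$. The two sequences of moves in the Lemma then have lengths $i$ and $j$, so
$$A^i=(a\wedge1)/t=(a\wedge b)/t'',\qquad A^j=t/(1\wedge b)=t'/(a\wedge b).$$
Hence $g_t=A^{i+j}$. Splitting the last leaf of $t$ enlarges $\mathcal H_t$ and raises $i+j$ by one. So (1) holds with $A^k$ in place of $g_t$ for every $k\ge i+j$. This recovers the key lemma of [J2, §4] with an explicit threshold. It also recovers the weak convergence of $\pi(A^k)$ to the vacuum projection on all of $\mathcal H$ [J2, Theorem 5.2(i)].

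## References

[A] V. Aiello, *Irreducibility of Thompson group $F$ representations from quantum $SO(3)$ categories*, arXiv:2612.12090 (2026).

[CFP] J. W. Cannon, W. J. Floyd and W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996), 215–256.

[J1] V. F. R. Jones, *A no-go theorem for the continuum limit of a periodic quantum spin chain*, Comm. Math. Phys. 357 (2018), 295–317.

[J2] V. F. R. Jones, *Irreducibility of the Wysiwyg representations of Thompson's groups*, in *Representation Theory, Mathematical Physics, and Integrable Systems*, Progress in Mathematics, Birkhäuser, 2021, 411–430; arXiv:1906.09619.

[MPS] S. Morrison, E. Peters and N. Snyder, *Categories generated by a trivalent vertex*, Selecta Math. (N.S.) 23 (2017), 817–868.

[OS] T. J. Osborne and D. E. Stiegemann, *Quantum fields for unitary representations of Thompson's groups $F$ and $T$*, arXiv:1903.00318 (2019).
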